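# How large can κ be? Existence, sharp nonexistence and multiplicity for a quasilinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Wang and Shen proved that $-\Delta u+V(x)u+\frac\kappa2\Delta(u^2)u=|u|^{q-2}u$ has a nontrivial solution in $\mathbb R^N$ when $q$ is subcritical and $\kappa>0$ is small. We show that positive finite-energy weak solutions exist for every $\kappa>0$, every $q>2$ and every continuous $V\ge V_0>0$. Classical solutions can exist only if $\kappa<(2/(qV_0))^{2/(q-2)}$, and this constant is optimal. For constant potentials and a class of radial wells, the values of $\kappa$ admitting a positive classical solution form an interval. For these potentials, if $N=3,4$ and $q\le 2(N-1)/(N-2)$, there are infinitely many positive classical solutions at an interior point of that interval.

## 1. Introduction

Let $N\ge3$, $q>2$, $\kappa>0$ and $2^*=2N/(N-2)$. We study

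$$-\Delta u+V(x)u+\frac\kappa2\,\Delta(u^2)\,u=|u|^{q-2}u\quad\text{in }\mathbb R^N, \tag{1}$$

where $V$ is continuous. The usual hypotheses are

- $(V_0)$: $V\ge V_0>0$;
- $(V_1)$: $V(x)\le V_\infty=\lim_{|y|\to\infty}V(y)<\infty$ for all $x$.

A *weak solution* is a function $u\in H^1_{\rm loc}\cap C(\mathbb R^N)$ that tends to $0$ at infinity and satisfies

$$\int (1-\kappa u^2)\nabla u\cdot\nabla\varphi-\kappa u|\nabla u|^2\varphi+Vu\varphi-|u|^{q-2}u\varphi=0\qquad\text{for all }\varphi\in C_c^\infty .$$

This is the Euler–Lagrange equation of the natural energy. A weak solution is *classical* if it is $C^2$. The equation loses ellipticity at the amplitude $|u|=\kappa^{-1/2}$.

### Known results

Brüll and Lange [4] treated the one-dimensional problem. For $N\ge3$ the basic result is the following.

**Theorem** (Alves–Wang–Shen [2, Theorem 1.1]). *If $2<q<2^*$ and $(V_0)$, $(V_1)$ hold, there is $\kappa_0>0$ such that (1) has a nontrivial solution with $\max|u|\le\kappa^{-1/2}$ for all $\kappa<\kappa_0$.*

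Their proof truncates the coefficient $1-\kappa u^2$ and uses Moser iteration to obtain $\sqrt\kappa\max|u|<1/\sqrt3$. The method has been extended to vanishing potentials by Aires and Souto [1], and to other nonlinearities, for instance in [6, 12].

To my knowledge, all existing results for (1) with $\kappa>0$ and $N\ge3$ are of this perturbative kind. They do not describe the full range of $\kappa$ or reach the degenerate amplitude.

Complete pictures are known for two different models. De Laire and Le Quiniou [5] classify the smooth and cusped waves of a one-dimensional defocusing equation. Bahhi, Lampart and Rota Nodari [3] find the exact existence range, and prove uniqueness, when the principal coefficient is $(1-|u|^{2\alpha})^{-1}$.

### New results

For weak solutions, the smallness of $\kappa$, the condition $q<2^*$ and $(V_1)$ can all be removed. Write $x=(x',x_N)$ and $D_\varepsilon=\{(x',0):|x'|\le\varepsilon\}$.

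**Theorem 1.** *Assume $(V_0)$, and let $q>2$ and $\kappa>0$ be arbitrary. For every sufficiently small $\varepsilon>0$, equation (1) has a positive weak solution $u\in H^1(\mathbb R^N)\cap C^1(\mathbb R^N\setminus D_\varepsilon)$ with $\int Vu^2<\infty$. It satisfies $u\le\kappa^{-1/2}$, with equality exactly on $D_\varepsilon$. In particular there are uncountably many solutions.*

*The same holds if $|u|^{q-2}u$ is replaced by any continuous $l:[0,\infty)\to[0,\infty)$ with $l(s)=o(s)$ as $s\to0$.*

The next theorem shows that for large $\kappa$ singularities are unavoidable. Put

$$\bar\kappa=\Big(\frac{2}{qV_0}\Big)^{2/(q-2)} .$$

**Theorem 2.** *Let $q>2$.*

*(a) Assume $(V_0)$ and $\kappa\ge\bar\kappa$. Then every weak solution that is locally $C^{0,\alpha}$ for some $\alpha>2/3$ vanishes identically. No sign or symmetry is assumed.*

*(b) For every $\kappa<\bar\kappa$ there is a potential satisfying $(V_0)$ and $(V_1)$, with $\min V=V_0$, for which (1) has a positive classical solution.*

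We next determine the classical range for a fixed potential in the following class.

- $(R)$: $V=V(|x|)$, where $V\in C^1[0,\infty)$ is bounded, $V(0)=V_0>0$, and $W:=2V+rV'$ is nondecreasing.

Since $r^2V(r)=\int_0^r sW(s)\,ds$, condition $(R)$ implies that $V'\ge0$ and that $W$ is positive and bounded. Thus $(V_0)$ and $(V_1)$ hold. Examples are the positive constants and $V_\infty-c/(1+|x|^2)$ with $0<c<V_\infty$.

A *peakon* is a positive, radial, Lipschitz weak solution that is $C^2$ for $x\ne0$ and satisfies $\kappa^{-1/2}-u(x)\asymp|x|$ near $0$.

**Theorem 3.** *Assume $(R)$, and let $K$ be the set of $\kappa>0$ for which (1) has a positive classical solution.*

*(a) If $2<q<2^*$, there is $\kappa^*\in(0,\bar\kappa]$ such that $K=(0,\kappa^*]$ or $K=(0,\kappa^*)$. In the second case there is a peakon at $\kappa=\kappa^*$.*

*(b) If moreover $N\in\{3,4\}$, then $K=(0,\kappa^*]$. For all $\kappa<\kappa^*$ close to $\kappa^*$ there are at least two positive classical solutions.*

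*(c) If $q\ge2^*$, then $K=\emptyset$.*

**Theorem 4.** *Assume $(R)$ and $2<q\le 2(N-1)/(N-2)$.*

*(a) Every number in $(0,1)$ equals $\sqrt\kappa\max u$ for some $\kappa$ and some positive classical solution $u$. There is $\kappa_s\in(0,\kappa^*]$ at which (1) has a peakon.*

*(b) If $N\in\{3,4\}$, then $\kappa_s<\kappa^*$, and at $\kappa=\kappa_s$ there are infinitely many positive classical solutions. For every $m$ there are at least $m$ of them for all $\kappa$ in a neighbourhood of $\kappa_s$.*

The solutions counted in Theorems 3 and 4 have different maxima, so they are not translates of each other. Theorem 4 includes the cubic equation in $\mathbb R^3$ with constant potential, whose positive solution is unique when $\kappa=0$ [8]. It also shows that the amplitude bound $\kappa^{-1/2}$ is sharp for positive classical solutions.

I do not obtain a closed formula for $\kappa^*$. I also leave open whether $\kappa^*\in K$ when $N\ge5$, and whether $K$ is an interval for potentials outside $(R)$.

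**Remark.** Theorem 1 also covers the second model of [2], $l(u)=[1-(1+u^2)^{-3}]u$. Theorem 1.2 of the arXiv version of [2] cannot give a nontrivial solution for this model as stated. If $V\ge1$, $|u|\le1$ and $\kappa<1/3$, testing with $u$ gives
$$\int(1-2\kappa u^2)|\nabla u|^2+(V-1)u^2+u^2(1+u^2)^{-3}=0,$$
so $u=0$.

**Methods.** We use the change of variables of [2] without truncation, together with the classical barrier, sliding and shooting methods. The use of $rv'$ as a comparison function in Section 7 follows Kwong [8]. The oscillation mechanism in Section 8 goes back to Joseph and Lundgren [7]. For its formulation through intersection numbers and a limit equation, see Miyamoto [11].

## 2. Change of variables

Put $p=q-1$, $w=\sqrt\kappa\,u$ and $\lambda=\kappa^{-(q-2)/2}$. Then (1) becomes

$$-(1-w^2)\Delta w+w|\nabla w|^2+Vw=\lambda|w|^{p-1}w, \tag{2}$$

and $\kappa\ge\bar\kappa$ is equivalent to $\lambda\le qV_0/2$.

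For $0\le w\le1$ set

$$g=\sqrt{1-w^2},\qquad v=G(w)=\int_0^w\sqrt{1-s^2}\,ds,\qquad A=G(1)=\frac\pi4,\qquad U=A-v .$$

We regard $w$ and $g$ as functions of $v$. We have $v\le w\le2v$ and

$$U\asymp(1-w)^{3/2},\qquad g\sim(3U)^{1/3}\quad\text{as }U\to0. \tag{3}$$

Define

$$f(x,v)=\frac{\lambda w^p-V(x)w}{g},\qquad F(x,v)=\frac\lambda q w^q-\frac12V(x)w^2 .$$

Then $F_v=f$. We extend $f$ oddly in $v$, so that it is $C^1$ in $v\in(-A,A)$. We write $f_0,F_0$ for these functions when $V\equiv V_0$.

By mollification, bounded $H^1$ functions with compact support are admissible test functions. Multiplying or dividing a test function by $g$ shows that, on any open set where $0\le w<1$, the weak form of (2) is equivalent to

$$-\Delta v=f(x,v). \tag{4}$$

On such a set $v\in W^{2,s}_{\rm loc}$ for all $s<\infty$, so $v\in C^1$.

## 3. Proof of Theorem 1

For a general $l$, replace $\lambda w^p$ by $\sqrt\kappa\,l(w/\sqrt\kappa)$ in $f$. By (3) there are $M>0$ and $b\in(0,A)$ such that, for $0\le v<A$,

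$$f\le MU^{-1/3},\qquad f\ge-MU^{-1/3}\ \text{ if }|x|\le1,\qquad f\le-\tfrac12Vv\ \text{ if }v\le b. \tag{5}$$

**Step 1: a harmonic function.** Let $\Omega=\mathbb R^N\setminus D_\varepsilon$. Use the oblate spheroidal coordinates
$$|x'|=\varepsilon\sqrt{1+t^2}\sin\theta,\qquad x_N=\varepsilon t\cos\theta .$$
The function $t\ge0$ is continuous, vanishes exactly on $D_\varepsilon$, and is smooth in $\Omega$. It satisfies $|x_N|\le\varepsilon t\le|x|\le\varepsilon\sqrt{1+t^2}$ and

$$|\nabla t|^2=\frac{1+t^2}{\varepsilon^2(t^2+\cos^2\theta)}\ge\frac1{\varepsilon^2},\qquad \Delta t=\frac{(N-1)t}{1+t^2}|\nabla t|^2 .$$

Let $H(t)=c_N\int_0^t(1+s^2)^{-(N-1)/2}ds$, normalized by $H(\infty)=1$, and put $h=H(t)$. Then $h$ is harmonic in $\Omega$ and $1-h=O(|x|^{2-N})$. On $\{0<t\le T\}$ we have $|\nabla h|\ge H'(T)/\varepsilon$.

**Step 2: barriers.** Put

$$\overline v=A(1-h^{3/2}),\qquad \underline v=A(1-2h^{1/2})_+\le\overline v .$$

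In $\Omega$ we have $-\Delta\overline v=\frac34Ah^{-1/2}|\nabla h|^2\ge0$. Where $\overline v\le b$, we have $f(x,\overline v)\le0$. Elsewhere $t\le T$, with $T$ independent of $\varepsilon$, and $f(x,\overline v)\le MA^{-1/3}h^{-1/2}$. Hence $\overline v$ is a supersolution of (4) in $\Omega$ for small $\varepsilon$.

For small $\varepsilon$, the set $\{0<h<1/4\}$ lies in $B_1$, and on it

$$-\Delta\underline v=-\tfrac12Ah^{-3/2}|\nabla h|^2\le-M(2A)^{-1/3}h^{-1/6}\le f(x,\underline v).$$

Since $f(x,0)=0$, Kato's inequality shows that $\underline v$ is a weak subsolution in $\Omega$.

On each smooth bounded domain $\{1/n<t<n\}$, the function $f$ is bounded and continuous between the barriers. The sub- and supersolution theorem gives a solution between them. Interior estimates and a diagonal argument then give a solution $v\in C^1(\Omega)$ of (4) with $\underline v\le v\le\overline v$.

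This solution extends continuously by $v=A$ on $D_\varepsilon$. Locally in the connected set $\Omega$ we have $-\Delta v\ge-Cv$. The strong maximum principle gives $0<v<A$ in $\Omega$.

**Step 3: finite energy.** Since $U\ge Ah^{3/2}$, (5) gives $|f(x,v)|\le C|x_N|^{-1/2}$ in $B_1$. Thus $f(x,v)\in L^1(B_1)$.

Take $0\le\eta\in C_c^\infty(B_1)$ with $\eta=1$ near $D_\varepsilon$. Test $\Delta U=f$ with $\eta\min\{(U-\sigma)_+,\tau\}$, which has compact support in $\Omega$, and let $\sigma\downarrow0$. For small $\tau$ this gives

$$\int_{\{0<U<\tau\}}|\nabla U|^2\le\tau\int\big(\eta|f|+|\nabla U||\nabla\eta|\big)=C\tau. \tag{6}$$

By (3), $|\nabla w|^2\le CU^{-2/3}|\nabla U|^2$. So for large $j$, the integral of $|\nabla w|^2$ over $\{2^{-j-1}\le U<2^{-j}\}$ is $O(2^{-j/3})$, which is summable. The locally Lipschitz functions $\min(w,1-\delta)$ are therefore bounded in $H^1_{\rm loc}$ as $\delta\downarrow0$. Hence $w\in H^1_{\rm loc}(\mathbb R^N)$.

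Outside some ball $B_\rho$ we have $v\le b$, so $-\Delta v+\frac12Vv\le0$ there. Let $\eta_n$ be a standard cutoff supported in $B_{2n}\setminus B_\rho$ and equal to $1$ on $B_n\setminus B_{2\rho}$. Testing with $\eta_n^2v$ gives

$$\int\eta_n^2(|\nabla v|^2+Vv^2)\le C\int v^2|\nabla\eta_n|^2 .$$

The right side is bounded because $v=O(|x|^{2-N})$. Thus $\int|\nabla w|^2+Vw^2<\infty$.

**Step 4: the equation across the disc.** Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Given $\varphi\in C_c^\infty(\mathbb R^N)$, test (2) in $\Omega$ with $\varphi\,\zeta(U/\tau)$. By (3) and (6), the term containing $\zeta'$ is bounded by

$$\frac C\tau\int_{\{\tau<U<2\tau\}}g\,|\nabla U|^2\le C\tau^{1/3}.$$

As $\tau\to0$ the other terms converge by dominated convergence, since $D_\varepsilon$ has measure zero. So $u=w/\sqrt\kappa$ is a weak solution on $\mathbb R^N$. ∎

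## 4. Proof of Theorem 2(a)

Here $\lambda\le qV_0/2$, so $F_0<0$ on $(0,A)$. Suppose $w\not\equiv0$. Replacing $w$ by $-w$ if necessary, assume that $w$ is positive somewhere.

Let $v=G(\min\{w_+,1\})$. On the open set $\{0<v<A\}$, this function is $C^1$ and satisfies $-\Delta v\le f_0(v)$.

Choose $b\in(0,A/2)$ such that $f_0$ is decreasing on $[0,b]$. Choose $R$ such that $v<b$ for $|x|\ge R$ and $v\not\equiv0$ in $B_R$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $[0,b]$ and $\beta=1$ on $[2b,A]$.

For $\delta>0$ define $\Phi(t)=A$ for $t\le0$, and define $\Phi(t)$ for $t>0$ by

$$t=\int_{\Phi(t)}^A\big(2\delta\beta(s)-2F_0(s)\big)^{-1/2}ds .$$

The integral diverges at $0$, so $\Phi$ is positive and decreases to $0$. Also $\Phi'(0^+)\le-\sqrt{2\delta}$.

For $\tau\in\mathbb R$ let $\Psi_\tau(x)=\Phi(|x|-\tau)$. Where $|x|>\max(\tau,0)$,

$$-\Delta\Psi_\tau-f_0(\Psi_\tau)=\frac{N-1}{|x|}|\Phi'|-\delta\beta'(\Psi_\tau). \tag{7}$$

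When $\Phi\in[b,2b]$, we have $|\Phi'|\ge\sqrt{-2F_0(\Phi)}\ge c>0$, with $c$ independent of $\delta$. Fix $\delta$ so small that (7) is strictly positive whenever $|x|\le R$ or $\Psi_\tau\le b$.

*If $\Psi_\tau\ge v$ on $\overline B_R$, then $\Psi_\tau\ge v$ everywhere.* Indeed, on the open set $\{v>\Psi_\tau\}$ we then have $0<\Psi_\tau<v<b$. So $v-\Psi_\tau$ is subharmonic there. It vanishes on the boundary of this set and at infinity, so the set is empty.

The inequality $\Psi_\tau\ge v$ on $\overline B_R$ holds for $\tau=R$ and fails for very negative $\tau$. Let $\tau_0$ be the least value for which it holds.

For $\tau_n\uparrow\tau_0$ choose $x_n\in\overline B_R$ with $v(x_n)>\Psi_{\tau_n}(x_n)$. Necessarily $|x_n|>\tau_n$. A limit point $x_0\in\overline B_R$ satisfies $|x_0|\ge\tau_0$ and $v(x_0)=\Psi_{\tau_0}(x_0)$.

*Case $|x_0|>\tau_0$.* Then $0<v(x_0)<A$, so $v$ is $C^1$ near $x_0$. If $x_0=0$, then $v(x)\le v(0)-c|x|$ near $0$, which is impossible. If $x_0\ne0$, then (7) and continuity show that $\Psi_{\tau_0}-v$ is strictly superharmonic near its minimum point $x_0$. This is also impossible.

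*Case $|x_0|=\tau_0$.* Then $w(x_0)\ge1$. Let $e=x_0/|x_0|$, or any unit vector if $x_0=0$. For small $t>0$, Hölder continuity and (3) give

$$ct\le A-\Phi(t)\le A-v(x_0+te)\le Ct^{3\alpha/2}.$$

This contradicts $\alpha>2/3$. ∎

## 5. Shooting, and the proof of Theorem 2(b)

For radial $V$, radial solutions of (4) satisfy

$$v''+\frac{N-1}{r}v'+f(r,v)=0. \tag{8}$$

The energy $E=\frac12v'^2+F(r,v)$ satisfies
$$E'=-\frac{N-1}rv'^2-\frac12V'w^2 .$$

**Lemma 5.** *Let $V$ be positive, bounded, locally Lipschitz and nondecreasing on $[r_1,\infty)$. Let $v$ solve (8) with $v(r_1)\in(0,A)$ and $v'(r_1)\le0$, where $v'(0)=0$ if $r_1=0$. Let $[r_1,R)$ be the maximal interval on which $0<v<A$. Exactly one of the following holds.*

- *Type P: $E<0$ somewhere in $[r_1,R)$.*
- *Type Z: $R<\infty$ and $v(R)=0>v'(R)$.*
- *Type G: $R=\infty$ and $v\to0$.*

*In types Z and G, $v'<0$ on $(r_1,R)$. Types P and Z persist under small changes of the data and parameters.*

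*Proof.* The energy is nonincreasing, so $v'$ is bounded. If $E\le-\delta<0$ from some point on, then $Vw^2\ge2\delta$ from that point on. So type P excludes the other two.

Suppose $E\ge0$ throughout. At a critical point of $v$ we have $F\ge0$, hence $f>0$ and $v''<0$. Thus $v'<0$ on $(r_1,R)$.

If $R<\infty$, then $v(R)=0$, and $v'(R)\ne0$ by uniqueness. If $R=\infty$ and $v\downarrow\ell>0$, then $v'\to0$ along a sequence. This gives $F(\infty,\ell)\ge0$, so $f(\infty,\ell)>0$. Then (8) forces $v'\to-\infty$, which is absurd.

The last assertion follows from continuous dependence. ∎

For type G we have $\Delta v/v\to V_\infty>0$. By the usual comparison argument, $v$, $v'$ and $v''$ decay exponentially.

**Proof of Theorem 2(b).** Since $\lambda>qV_0/2$, there is $a\in(0,A)$ with $F_0(a)>0$. Then $f_0(a)>0$ and $F_0<F_0(a)$ on $[0,a)$. By conservation of energy, the solution of
$$\Phi''+f_0(\Phi)=0,\qquad \Phi(0)=a,\quad\Phi'(0)=0$$
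decreases and crosses zero transversally.

Let $V_1=\lambda G^{-1}(a)^{q-2}>V_0$. Let $\widetilde V$ equal $V_1$ on $[0,n]$, equal $V_0$ on $[n+1/n,\infty)$, and be affine in between.

The corresponding solution of (8) with $v(0)=a$ equals $a$ on $[0,n]$. As $n\to\infty$, $v(n+\cdot)\to\Phi$ in $C^1$ up to and slightly beyond the first zero of $\Phi$. Fix $n$ so large that $v$ has a transversal first zero $r_*>n+1/n$.

For $r_1\in(n+1/n,r_*)$ and $M\ge M_0:=V_1-V_0$, put

$$V^M(r)=\widetilde V(r)+M\min\{1,(r-r_1)_+\}.$$

This potential has minimum $V_0$, satisfies $(V_1)$, and is nondecreasing on $[r_1,\infty)$. The solution is unchanged on $[0,r_1]$. Fix $r_1$ so close to $r_*$ that $v'(r_1)<0$ and that the solution for $M=M_0$, started at $r_1$, is of type Z.

For large $M$ it is of type P. Otherwise $v'<0$ and $v''\ge-f_0(v)\ge-C$ on $(r_1,R)$, with $C$ independent of $M$. Then there is $s>0$, independent of $M$, such that $r_1+s<R$, $v(r_1+s)\ge v(r_1)/2$ and $|v'(r_1+s)|\le C'$. This gives $E(r_1+s)<0$ for large $M$, a contradiction.

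Types P and Z are open conditions, so some $M>M_0$ gives type G. This is the required solution. ∎

## 6. Counting intersections

From now on assume $(R)$.

**Lemma 6.** *Every positive classical solution satisfies $w<1$ and is radial, after a translation if $V$ is constant.*

*Proof.* Suppose $M=\max w=w(x_0)\ge1$. By (2),
$$\lambda M^p-V(x_0)M=(M^2-1)\Delta w(x_0)\le0,$$
so $V(x_0)\ge\lambda$.

Let $x_1$ be a point of $\{w\ge1\}$ farthest from the origin. For $|x|>|x_1|$ we have $V\ge\lambda$ and $0<w<1$. So $U$ is positive and superharmonic there, and $U(x_1)=0$. Hopf's lemma gives $U(x_1+te)\ge ct$ in an outward direction $e$. But (3) gives $U(x_1+te)=O(t^{3/2})$. Hence $w<1$, and (4) holds on $\mathbb R^N$.

We now use the theorem of Li and Ni [9]. It states that a positive $C^2$ solution of $\Delta v+f(|x|,v)=0$ tending to $0$ is radial about some point, provided $f$ is continuous, Lipschitz in $v$, nonincreasing in $|x|$, and nonincreasing in $v$ for small $v$. These conditions hold on the range of $v$.

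By the equation, $V$ is radial about the same point. If that point is not the origin, then $V$ is periodic along a line through the origin, and hence constant. ∎

For $a\in(0,A)$ and $\lambda>0$, let $v_{a,\lambda}$ solve (8) with $v(0)=a$ and $v'(0)=0$. Lemma 5 partitions $(0,A)\times(0,\infty)$ into open sets $\mathcal P,\mathcal Z$ and a relatively closed set $\mathcal G$. Denote their slices at $\lambda$ by $\mathcal P_\lambda,\mathcal Z_\lambda,\mathcal G_\lambda$.

By Lemma 6, $\mathcal G$ parametrizes all positive classical solutions. Every segment joining $\mathcal P$ to $\mathcal Z$ meets $\mathcal G$. Evaluating $E(0)$ gives

$$(a,\lambda)\notin\mathcal P\ \Longrightarrow\ \lambda\,G^{-1}(a)^{q-2}\ge qV_0/2. \tag{9}$$

In particular, small heights $a$ lie in $\mathcal P_\lambda$, locally uniformly in $\lambda$.

A *profile at $\lambda$* is a nonincreasing solution $v_*$ of (8) on $(0,\infty)$ with $0<v_*<A$, $E\ge0$ and $v_*(\infty)=0$. We allow $a_*:=v_*(0^+)$ to equal $A$.

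Fix a profile. Choose $b>0$ such that $f_v(r,v)<0$ for all $r$ and all $0\le v\le b$. Choose $r_0>0$ with $v_*(r_0)<b$.

**Lemma 7.** *Let $d=v_{a,\mu}-v_*$, and let $r_0\le r_1<R$, where $R$ is the endpoint given by Lemma 5 for $v_{a,\mu}$.*

*(i) If $\mu\ge\lambda$, $d(r_1)\le0$ and $d'(r_1)<0$, then $(a,\mu)\in\mathcal Z$.*

*(ii) If $\mu=\lambda$, $d(r_1)=0$ and $d'(r_1)>0$, then $(a,\mu)\in\mathcal P$.*

*Proof.* (i) The function $f$ increases with $\lambda$ and, at $\lambda$, decreases in $v\in[0,b]$. So $(r^{N-1}d')'\le0$ as long as $d\le0$ and $v_{a,\mu}>0$. Thus $d$ is negative and decreasing on $(r_1,R)$. Since $v_*\to0$, the function $v_{a,\mu}=v_*+d$ reaches zero.

(ii) Otherwise $v_{a,\lambda}$ decreases to $0$, so both functions stay below $b$ on $[r_1,R)$. The same argument shows that $d$ is positive and increasing on $(r_1,R)$. This contradicts $d<v_{a,\lambda}\to0$. ∎

For $0<a<a_*$ let $d_a=v_{a,\lambda}-v_*$ on $(0,R(a))$. Its zeros are simple, by uniqueness. Let $n_-(a)$ and $n_+(a)$ count the zeros with $d_a'<0$ and with $d_a'>0$, respectively.

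At a zero with $d_a'<0$ we have $v_{a,\lambda}'<v_*'\le0$, so $v_{a,\lambda}$ has more energy than $v_*$. Hence

$$\text{the energy of }v_{a,\lambda}\text{ is positive at every zero counted by }n_-(a). \tag{10}$$

**Lemma 8.** *The function $n_-$ is finite and locally constant on $(0,a_*)\setminus\mathcal Z_\lambda$. The function $n_+$ is finite and locally constant on $(0,a_*)\setminus\mathcal P_\lambda$.*

*Proof.* Fix $a_0$ in the set concerned. We first find $\rho\in(0,R(a_0))$ such that, for all $a$ in that set close to $a_0$, no zero of the counted kind lies in $[\rho,R(a))$.

- If $a_0\in\mathcal G_\lambda$, take $\rho=r_0$ and use Lemma 7.
- If $a_0\in\mathcal P_\lambda$, take $\rho$ where the energy of $v_{a_0,\lambda}$ is negative, and use (10).
- If $a_0\in\mathcal Z_\lambda$, take $\rho$ with $v_{a_0,\lambda}(\rho)<v_*(R(a_0)+1)$. For nearby $a$, the function $v_{a,\lambda}$ is decreasing and $R(a)<R(a_0)+1$. So $d_a<0$ on $[\rho,R(a))$.

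Also $d_a<0$ near $r=0$, uniformly for $a$ near $a_0$. The counted zeros are therefore confined to the interior of a fixed compact interval. They are simple, and $d_a$ depends continuously on $a$ in $C^1$ on that interval. The claim follows. ∎

## 7. Continuing the lowest solution

The following proposition is the reason why $K$ is an interval.

**Proposition 9.** *If $\mathcal G_\lambda\ne\emptyset$, it has a least element $a_*$, and $(a_*,\mu)\in\mathcal Z$ for all $\mu>\lambda$ close to $\lambda$.*

*Proof.* By (9) and closedness, $a_*$ exists. By connectedness, $(0,a_*)\subset\mathcal P_\lambda$. Take $v_*=v_{a_*,\lambda}$ as the profile, and let

$$L=\partial_r^2+\frac{N-1}r\partial_r+f_v(r,v_*).$$

Let $\phi=\partial_av_{a,\mu}$ and $z=\partial_\mu v_{a,\mu}$, both evaluated at $(a_*,\lambda)$, and let $\psi=rv_*'$. With $w$ and $g$ evaluated at $v_*$, put
$$k=w^p/g>0,\qquad \Theta=Ww^{1-p}.$$
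Differentiating (8) gives

$$L\phi=0,\qquad Lz=-k,\qquad L\psi=-2f-rf_r=k(\Theta-2\lambda). \tag{11}$$

By $(R)$ and $v_*'<0$, the function $\Theta$ is strictly increasing.

**Step 1: $\phi$ has at most one zero.** For small $a$, the energy of $v_{a,\lambda}$ is negative everywhere, so $n_-(a)=0$ by (10). By Lemma 8, $n_-=0$ on all of $(0,a_*)$.

As $a\uparrow a_*$, we have $d_a/(a_*-a)\to-\phi$ in $C^1_{\rm loc}$, and $\phi(0)=1$. At a second zero, $-\phi$ would have negative derivative. That would give $n_-(a)\ge1$ for $a$ near $a_*$.

**Step 2: the decaying solution has at most one zero.** Since $f_v(r,v_*)\to-V_\infty<0$, the equation $L\chi=0$ has a solution on $(0,\infty)$ that is positive for large $r$, with $\chi$ and $\chi'$ decaying exponentially. Reduction of order gives $\chi=O(r^{2-N})$ and $\chi'=O(r^{1-N})$ at $0$. Put

$$J[y]=r^{N-1}(\chi y'-\chi'y).$$

Then

$$J[y]'=r^{N-1}\chi Ly,\qquad \Big(\frac y\chi\Big)'=\frac{J[y]}{r^{N-1}\chi^2}. \tag{12}$$

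Suppose $\rho_1<\rho_2$ are the last two zeros of $\chi$. By Step 1, $\chi$ and $\phi$ are independent. By Sturm's theorem, $\phi$ has its only zero in $(\rho_1,\rho_2)$, so $\phi<0$ on $[\rho_2,\infty)$.

The constant $J[\phi]=-\rho_2^{N-1}\chi'(\rho_2)\phi(\rho_2)$ is then positive. By (12), $\phi/\chi\to+\infty$, which contradicts $\phi<0$.

**Step 3: $I:=\int_0^\infty\chi k\,r^{N-1}dr$ is positive.** This is clear if $\chi>0$. Otherwise $\chi<0$ on $(0,\rho)$ and $\chi>0$ on $(\rho,\infty)$ for some $\rho$.

For $y=\psi$ and $y=z$ we have $y=O(r^2)$ and $y'=O(r)$ at $0$, so $J[y](0^+)=0$. Also $J[\psi](\infty)=0$. Hence (11) and (12) give

$$\int_0^\infty\chi k(\Theta-2\lambda)r^{N-1}dr=0$$
and
$$\int_\rho^\infty\chi k(\Theta-2\lambda)r^{N-1}dr=\rho^{N-1}\chi'(\rho)\psi(\rho)<0 .$$

Since $\Theta$ is increasing, the second relation implies $\Theta(\rho)<2\lambda$. The first then gives

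$$(2\lambda-\Theta(\rho))\,I=\int_0^\infty\chi k\,(\Theta-\Theta(\rho))\,r^{N-1}dr>0 .$$

**Step 4: conclusion.** We have $J[z](r)\to-I<0$ as $r\to\infty$. By (12), $z<0$ for large $r$.

If $z'\ge0$ for all large $r$, then $z$ is bounded and $J[z]\ge-r^{N-1}\chi'z\to0$, a contradiction. So $z(r_1)<0$ and $z'(r_1)<0$ at some $r_1\ge r_0$.

For $\mu>\lambda$ close to $\lambda$, the function $v_{a_*,\mu}-v_*$ and its derivative are therefore negative at $r_1$. Lemma 7(i) finishes the proof. ∎

## 8. Solutions near the degenerate amplitude

**Proposition 10.** *Suppose $(a_n,\lambda_n)\in\mathcal G$, $a_n\to A$ and $\lambda_n\to\lambda<\infty$. Then there is a peakon at $\lambda$. If $N\in\{3,4\}$, both $\mathcal P_\lambda$ and $\mathcal Z_\lambda$ accumulate at $A$.*

*Proof.* **Step 1: estimates at the origin.** By (9), $\lambda\ge qV_0/2>V(0)$. Let $(a,\mu)$ be close to $(A,\lambda)$, and put $U=A-v_{a,\mu}$. Monotonicity of the energy gives $|U'|\le C$.

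By (3) there is $\delta>0$, independent of $(a,\mu)$, such that
$$cU^{-1/3}\le\Delta U\le CU^{-1/3}\qquad\text{for }r\le\delta,\ r<R.$$
In particular $U$ is increasing there, and $R>\delta$.

Integrating the lower bound gives $U'\ge crU^{-1/3}/N$, and hence $U\ge c'r^{3/2}$. Inserting this in the upper bound and renaming constants, we get

$$cr^{3/2}\le U\le U(0)+Cr^{3/2},\qquad 0\le U'\le Cr^{1/2}\qquad(0\le r\le\delta). \tag{13}$$

**Step 2: the peakon.** The functions $v_{a_n,\lambda_n}$ are decreasing and uniformly Lipschitz. By (13), a subsequence converges locally uniformly on $[0,\infty)$, and in $C^2_{\rm loc}(0,\infty)$, to a nonincreasing solution $v_*$ of (8).

This limit has $v_*(0)=A$, $v_*<A$ for $r>0$, and $E\ge0$. It is positive, since a zero would be a double zero. By Lemma 5 it tends to $0$. So it is a profile with $a_*=A$.

It also satisfies (13) with $U(0)=0$. By (3), $1-w_*\asymp r$ and $|w_*'|\le C$ near $0$. Cutting off a test function in $B_\rho$ produces an error $O(\rho^{N-1})$ in the weak formulation. Hence $w_*$ is a weak solution on $\mathbb R^N$, and it gives a peakon.

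**Step 3: blow-up.** Take $\alpha_j\uparrow A$, put $\varepsilon_j=(A-\alpha_j)^{2/3}$, and define

$$X_j(s)=\varepsilon_j^{-3/2}\big(A-v_{\alpha_j,\lambda}(\varepsilon_js)\big),\qquad Y_j(s)=\varepsilon_j^{-3/2}\big(A-v_*(\varepsilon_js)\big).$$

By (3) and (13), along a subsequence these converge in $C^1_{\rm loc}(0,\infty)$ to radial solutions $X,Y$ of

$$\Delta X=\gamma X^{-1/3},\qquad\gamma=3^{-1/3}(\lambda-V_0)>0 .$$

They are distinct, since $X\ge1$ while $Y(0^+)=0$.

Let $y$ be either $s^{-3/2}X$ or $s^{-3/2}Y$, as a function of $t=\log s$. Then

$$\ddot y+(N+1)\dot y+\tfrac34(2N-1)y=\gamma y^{-1/3}.$$

By (13), for $t\ge0$ the pair $(y,\dot y)$ stays in a compact subset of $(0,\infty)\times\mathbb R$. The mechanical energy of this equation has derivative $-(N+1)\dot y^2$. By LaSalle's invariance principle, $y$ tends to the unique positive equilibrium $y_*$, given by $\gamma y_*^{-4/3}=\frac34(2N-1)$.

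By the mean value theorem,

$$\Delta(X-Y)+Q(s)(X-Y)=0,\qquad s^2Q(s)\to\frac\gamma3y_*^{-4/3}=\frac{2N-1}4\quad(s\to\infty).$$

Now
$$\frac{2N-1}4>\frac{(N-2)^2}4\iff 1<N<5 .$$
For $N=3,4$, Sturm comparison with an Euler equation shows that $X-Y$ has infinitely many zeros, all simple. Any finite number of them persist for $X_j-Y_j$. Hence $n_-(\alpha_j)\to\infty$ and $n_+(\alpha_j)\to\infty$.

**Step 4: conclusion.** If some interval $(a_0,A)$ missed $\mathcal Z_\lambda$, then $n_-$ would be a finite constant on it by Lemma 8. This contradicts Step 3. The same argument with $n_+$ applies to $\mathcal P_\lambda$. ∎

## 9. Proofs of Theorems 3 and 4

Let $S=\{\lambda:\mathcal G_\lambda\ne\emptyset\}$. Then $K=\{\lambda^{-2/(q-2)}:\lambda\in S\}$.

**Proof of Theorem 3(a).** We first show that $S\ne\emptyset$. Take $\lambda=a^{-p}$ and let $a\to0$. The functions $a^{-1}v_{a,\lambda}(\sqrt a\,s)$ converge in $C^1_{\rm loc}$ to the radial solution of
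$$\Delta y+|y|^{p-1}y=0,\qquad y(0)=1.$$
Since $p<(N+2)/(N-2)$, this Lane–Emden solution crosses zero. So $(a,a^{-p})\in\mathcal Z$ for small $a$. Smaller heights lie in $\mathcal P$ by (9), and therefore $a^{-p}\in S$.

Next let $(a_1,\lambda_1)\in\mathcal G$, and put

$$S_1=\{\lambda\ge\lambda_1:\ \mathcal G_\lambda\cap(0,a_1]\ne\emptyset\}.$$

This set contains $\lambda_1$, and it is closed by (9). Let $\lambda\in S_1$ and $a_*=\min\mathcal G_\lambda\le a_1$. For $\mu$ slightly larger than $\lambda$, Proposition 9 gives $a_*\in\mathcal Z_\mu$. So $\mathcal G_\mu$ meets $(0,a_*)$, and $\mu\in S_1$. It follows that $S_1=[\lambda_1,\infty)$.

Thus $S$ is a half-line with endpoint $\lambda^*$, and $\lambda^*\ge qV_0/2$ by (9). Put $\kappa^*=(\lambda^*)^{-2/(q-2)}$.

Choose $(a_n,\lambda_n)\in\mathcal G$ with $\lambda_n\to\lambda^*$ and $a_n\to a$. By (9), $a>0$. If $a<A$, then $\lambda^*\in S$. If $a=A$, Proposition 10 gives a peakon at $\lambda^*$.

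**(b)** We have $\mathcal Z_{\lambda^*}=\emptyset$, since otherwise the openness of $\mathcal Z$ would give elements of $S$ below $\lambda^*$. For $N=3,4$, Proposition 10 therefore excludes $a=A$. So $\lambda^*\in S$.

For the same reason, $\mathcal G_{\lambda^*}$ does not accumulate at $A$. Hence there is $a'\in\mathcal P_{\lambda^*}$ with $a'>a_*:=\min\mathcal G_{\lambda^*}$.

For $\mu$ slightly larger than $\lambda^*$, we have $a'\in\mathcal P_\mu$ by openness and $a_*\in\mathcal Z_\mu$ by Proposition 9. So $\mathcal G_\mu$ meets both $(0,a_*)$ and $(a_*,a')$.

**(c)** For a solution of type G, put $\Pi=r^NE+\frac{N-2}2r^{N-1}wg\,v'$. Using $d(wg)/dv=1-w^2/g^2$, we obtain

$$\Pi'=-r^{N-1}\Big[\frac{N-2}2\,\frac{w^2v'^2}{g^2}+\lambda\Big(\frac{N-2}2-\frac Nq\Big)w^q+\frac12Ww^2\Big].$$

For $q\ge2^*$ this is negative, which contradicts $\Pi(0)=\Pi(\infty)=0$. ∎

**Lemma 11.** *Let $p\le N/(N-2)$ and $a_0\in(0,A)$. Then $[a_0,A)\subset\mathcal Z_\lambda$ for all large $\lambda$.*

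*Proof.* Suppose $(a_n,\lambda_n)\notin\mathcal Z$, with $a_n\ge a_0$ and $\lambda_n\to\infty$. The function $v_n(r)=v_{a_n,\lambda_n}(r/\sqrt{\lambda_n})$ solves (8) with $\lambda=1$ and with a potential bounded by $\delta_n=V_\infty/\lambda_n\to0$. Monotonicity of the energy gives $|v_n'|\le C$.

Let $[0,T_n)$ be the maximal interval on which $w_n^{p-1}>2\delta_n$. On it, $-\Delta v_n\ge\frac12v_n^p$. So $r^{N-1}v_n'$ is negative and decreasing on $(0,T_n)$.

Suppose $T_n\to\infty$ along a subsequence, allowing $T_n=\infty$. A locally uniform limit $v\ge0$ then satisfies $v(0)\ge a_0$ and $-\Delta v\ge\frac12v^p$ in distributions on $\mathbb R^N$. For $1<p\le N/(N-2)$, the only nonnegative solution of this inequality is $0$ [10]. Hence $T_n\le T<\infty$ for large $n$, and $v_n(T_n)\to0$.

The Lipschitz bound gives $v_n\ge a_0/2$ on a fixed interval $[0,c]$. By the mean value theorem, $v_n'\le-a_0/(4T)$ somewhere in $[c,T_n]$. Therefore $T_n^{N-1}v_n'(T_n)\le-c_1$, with $c_1>0$ independent of $n$.

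Beyond $T_n$, as long as $v_n$ is positive and decreasing, the nonlinear term is uniformly $o(1)$. So $r^{N-1}v_n'\le-c_1/2$ on $[T_n,T_n+1]$ for as long as $v_n>0$. Since $v_n(T_n)\to0$, the function $v_n$ reaches zero for large $n$. This is a contradiction. ∎

**Proof of Theorem 4.** The hypothesis on $q$ is exactly $p\le N/(N-2)$.

(a) For every $a\in(0,A)$, we have $(a,V_0)\in\mathcal P$ by (9), and $(a,\lambda)\in\mathcal Z$ for large $\lambda$ by Lemma 11. So $(a,\lambda(a))\in\mathcal G$ for some $\lambda(a)$. The corresponding solution has $\sqrt\kappa\max u=G^{-1}(a)$, which takes every value in $(0,1)$.

By the uniformity in Lemma 11, we may choose $\lambda(a)$ bounded as $a\to A$. Let $\lambda_s$ be a limit point, and put $\kappa_s=\lambda_s^{-2/(q-2)}\le\kappa^*$. Proposition 10 gives a peakon at $\kappa_s$.

(b) For $N=3,4$, Proposition 10 gives heights $b_1<b_2<\dots\to A$ that lie alternately in $\mathcal P_{\lambda_s}$ and $\mathcal Z_{\lambda_s}$. Each interval $(b_j,b_{j+1})$ meets $\mathcal G_{\lambda_s}$. So there are infinitely many positive classical solutions at $\kappa_s$.

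By openness, $b_1,\dots,b_{m+1}$ keep their types for $\lambda$ near $\lambda_s$. This gives at least $m$ solutions for all such $\lambda$. In particular $K$ contains a neighbourhood of $\kappa_s$, so $\kappa_s<\kappa^*$. ∎
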